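\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
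\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\Du}{\mathbb D}
\newcommand{\bH}{\mathbf H}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\f}{\mathrm f}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\title{A derived Torelli theorem for twisted generalized $1$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the derived categories of twisted sheaves on generalized
$1$-motives over an algebraically closed field of characteristic zero.
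A complete invariant consists of the number of indecomposable factors and
a symplectic $1$-motive. This extends the Fourier--Mukai duality of Laumon
and Polishchuk to a necessary and sufficient criterion for equivalence.
For twisted Deligne $1$-motives we also describe all the equivalences.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
\medskip

Laumon \cite{Lau} extended the Fourier--Mukai transform from abelian
varieties to generalized $1$-motives $K=[G\to E]$, where $G$ is a
commutative formal group and $E$ is a commutative algebraic group.
Using kernel algebras, Polishchuk \cite[Theorems 4.4.2 and 4.5.1]{P}
allowed torsion and twisting: the derived category of twisted equivariant
sheaves on $K$ is equivalent to a category of the same kind on the dual
$1$-motive $\Du(K)$. These categories include twisted $D$-modules and
difference modules on commutative algebraic groups, modules over Weyl
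algebras and quantum tori, and mixtures of all of these. Polishchuk's
theorem gives one partner for each of them. We determine exactly when two
of them are equivalent.

We work over an algebraically closed field of characteristic zero. Each of
the categories in question has the form $D(T)$ for twisting data $T$ on an
abelian variety $A$. We attach to $T$ a positive integer $n(T)$ and a
Laumon $1$-motive $X(T)$ with a skew-symmetric self-duality. Our main
result, Theorem \ref{main-thm}, states that for arbitrary $T$ and $T'$
$$D(T)\simeq D(T')\iff n(T)=n(T')\ \text{ and }\ X(T)\simeq X(T')
\text{ symplectically}.$$
Polishchuk's duality corresponds to the isomorphism
$(x,\xi)\mapsto(\xi,-x)$ from $A\times\hat A$ to $\hat A\times A$.
For an untwisted Laumon $1$-motive $K$ the invariant is $K\times\Du(K)$
(Corollary \ref{main-cor}). When $X(T)$ is a Deligne $1$-motive, and in
one further case, we find all equivalences and compute the group of
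autoequivalences (Theorem \ref{aut-thm}). For twisted abelian varieties
such a description was asked for in \cite[\S3.7]{P}. We do not describe
all equivalences in the remaining cases, where the problem includes that
of finding the automorphisms of polynomial rings and Weyl algebras.

The closest earlier results concern the case when $X(T)$ is an abelian
variety. The criterion is due to Orlov \cite{O} and Polishchuk \cite{P1}
for abelian varieties, and to Li, Lu and Tang \cite[Theorem 1.1]{LLT} for
abelian varieties with a Brauer class (see also Lane \cite{La}).
Among the nonproper cases, Arinkin showed that the derived category of
$D$-modules determines an abelian variety (see \cite{F}), and Berest,
Ramadoss and Tang \cite{BRT} treated the two-dimensional quantum torus.
Dill \cite{Di} proved that a connected commutative algebraic group is
determined by its underlying variety. The papers \cite{AM} and \cite{DN}
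construct duality equivalences over more general bases.

For abelian varieties one recovers $A\times\hat A$ as the identity
component of the group of autoequivalences (see \cite{O}, \cite{Ro}).
The analogous statement fails for $1$-motives, since an equivalence need
not normalize the action of $X(T)$. We prove instead that conjugation
preserves the property of having a kernel with zero-dimensional support.
The proof is by reduction modulo $p$, a method applied to related
rigidity questions in \cite{BK} and \cite{Ti}. It follows that the kernel
of an equivalence is determined by a single stalk. This stalk gives a
bimodule of rank one over two algebras built from quantum tori and Weyl
algebras. We extract the isomorphism of $1$-motives from it by means of
Newton polytopes and holonomic modules.

Section \ref{prelim-sec} defines the invariants. It relies on the
Heisenberg groupoids and Lagrangian models introduced in \cite{P1} and
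\cite{P2}. Section \ref{alg-sec} treats bimodules of rank one, and section
\ref{fam-sec} contains the reduction modulo $p$. These two sections are
independent. The main results are proved in section \ref{main-sec}.

\medskip
\noindent{\it Conventions and notation}.
The field $k$ is algebraically closed of characteristic zero, and $\Omega$
denotes an algebraically closed extension of $k$. Derived categories are
unbounded and are regarded as $k$-linear presentable stable
$\infty$-categories. Functors are derived and preserve colimits.

We write $\hat Y$ for the dual of an abelian variety $Y$, and $Y^\f$ for
the formal completion of an algebraic group $Y$ at the origin.
A {\it formal $k$-group} is a product $G=\Ga\times V^\f$, where $\Ga$ is a
finitely generated abelian group and $V$ is a finite-dimensional vector
space. Its Cartier dual is $G^*$. Commutative extensions of $G$ by $\G_m$
split. (The corresponding vanishing for the sheaf of extensions of $\G_a$,
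stated in \cite[Lemma 1.3.6]{P}, is false, see \cite{RR}. We do not use it,
and $\Du(K)$ always means the explicit dual complex.)

The {\it support} of a complex of sheaves is the set of scheme points where
its derived fiber is nonzero. It is nonempty for a nonzero complex and is
compatible with pull-back. It lies in a specialization-closed set if and
only if all local sections of the cohomology sheaves are supported there.

\section{Preliminaries}\label{prelim-sec}

\subsection{Heisenberg extensions}\label{heis-sec}

Let $\cH$ be a central extension of an abelian variety $Y$ by $B\G_m$.
Its commutator is a biextension $\La$ of $Y\times Y$. Let $\phi:G\to Y$ be
a homomorphism from a commutative group. A lifting $\rho:G\to\cH$ of $\phi$
gives a trivialization $\tau_\rho$ of $(\phi\times\phi)^*\La$, through the
isomorphisms $\rho(g)\rho(g')\simeq\rho(g+g')\simeq\rho(g')\rho(g)$.
Two liftings differ by a central extension of $G$ by $\G_m$, whose
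commutator is the ratio of the two trivializations. Thus {\it for a formal
$k$-group, $\rho$ is determined up to isomorphism by $(\phi,\tau_\rho)$}.

A lifting over $G_1\times G_2$ amounts to liftings over the two factors and
a trivialization of the biextension $\La$ over $G_1\times G_2$. Such a
trivialization exists if $G_2=V^\f$ and $G_1$ is constant or infinitesimal.
Indeed, the biextension is then a commutative extension of $G_1$ by the
vector group $V^*$.

\begin{lem}\label{split-lem}
The extension $\cH$ is determined up to isomorphism by $\La$, and it splits
over $Y^\f$.
\end{lem}

\begin{proof}
Extensions are classified by $H^3(BY,\G_m)$. This group is torsion free by
the Kummer sequence, since $H^*(BY,\mu_n)$ lives in even degrees.
As $H^2(Y,\G_m)$ is torsion, a positive multiple of $\cH$ is trivial as a
gerbe. This multiple is given by a $2$-cocycle $\beta$, which is a line
bundle on $Y\times Y$ trivial on both axes, hence a biextension.
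If $\La$ is trivial then $\beta$ is symmetric, so $\beta^2$ is the
coboundary of the restriction of $\beta$ to the diagonal. Then $\cH$ is
torsion and therefore split. This proves the first assertion.
For the second, $\beta$ is trivial on $Y^\f\times Y^\f$, and the logarithm
shows that $H^3(BY^\f,\G_m)$ is a $k$-vector space.
\end{proof}

Suppose that $\La$ identifies $Y$ with $\hat Y$. For an abelian subvariety
$L$ set $L^\perp=\ker(Y\to\hat L)$. This is the abelian variety dual to
$Y/L$. We call $L$ {\it Lagrangian} if $L^\perp=L$.

\subsection{Schr\"odinger categories}

Let $D(Y,\cH)$ be the category of sheaves on $Y$ twisted by the gerbe $\cH$,
with the convolution product. Let $\cH$ act on a category $\cD$ by functors
$t_y$, with $B\G_m$ acting by tensor product. Integration gives a monoidal
functor $D(Y,\cH)\to\End(\cD)$ sending the skyscraper at $y$ to $t_y$.

\begin{defi}
We call $\cD$ a {\it Schr\"odinger category} for $(Y,\cH)$ if $\cD$ is
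compactly generated, the integration functor is an equivalence, $\La$
identifies $Y$ with $\hat Y$, and $Y$ has a Lagrangian subvariety.
Every endofunctor of $\cD$ then has a support in $Y$.
\end{defi}

The category $D(A)$ of quasicoherent sheaves on an abelian variety is a
Schr\"odinger category with $Y=X_A:=A\times\hat A$, acting by translations
and tensor products \cite[\S3.7]{P}. Here integration is the partial Fourier
transform $D(A\times\hat A)\simeq D(A\times A)$. It is linear over $A$,
where $A\times A$ maps to $A$ by the difference.
If $\cD$ and $\cD'$ are Schr\"odinger categories then so is
$\Fun(\cD,\cD')=\cD^\vee\ot\cD'$. Its abelian variety is $Y\times Y'$,
acting by $\Psi\mapsto t_{y'}\Psi t_y^{-1}$ with commutator
$\La^{-1}\boxtimes\La'$.

\begin{lem}\label{schr-lem}
Let $\cD$ be a Schr\"odinger category.

\noindent (i) A point $y\in Y(\Omega)$ lies in the support of
$\Psi\in\End(\cD)$ if and only if $\tr(t_y^{-1}\Psi)\ne0$.

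\noindent (ii) Let $L\subset Y$ be Lagrangian, and choose a splitting of
$\cH$ over $L$. Then $\cD$ is $\cH$-equivariantly equivalent to the category
of sheaves on $Y/L$ twisted by the gerbe $\cH/L$.

\noindent (iii) If $\cD'$ is another Schr\"odinger category, every
isomorphism $(Y,\La)\simeq(Y',\La')$ lifts to an isomorphism
$\cH\simeq\cH'$ and an equivariant equivalence $\cD\simeq\cD'$.
\end{lem}

\begin{proof}
(i) The trace is the pairing with a nonzero twisted complex $\mathfrak t$ on
$Y$ whose fibers are $\tr(t_y)$. Invariance under conjugation gives
$p_2^*\mathfrak t\simeq p_2^*\mathfrak t\ot\La$. Since $\La$ is a Poincar\'e
bundle, applying $p_{2*}$ gives
\begin{equation}\label{central-eq}
\mathfrak t\ot H^*(Y,\cO)\simeq\mathfrak t\ot k(0)[-\dim Y].
\end{equation}
So $\tr(t_y^{-1}\Psi)$ and the fiber of $\Psi$ at $y$ become isomorphic after
tensoring with nonzero graded vector spaces.

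(ii) The splitting exists by Lemma \ref{split-lem}. By the Fourier
transform, an action of $L$ is a $D(\hat L)$-linear structure, and the
category of coinvariants is the fiber at $0\in\hat L$. In particular,
$\cK=\cD_L$ is compactly generated. By descent,
$\cK^\vee\ot\cD=\End(\cD)^L$ is the stated category of twisted sheaves.
The remaining action of $L$ on it is by tensoring with the line bundles
$\La|_{l\times Y}$, so it corresponds to the isomorphism
$Y/L\simeq\hat L$. Taking coinvariants we get $\cK^\vee\ot\cK\simeq D(k)$.
An invertible compactly generated category over an algebraically closed
field is trivial \cite{To}. Hence $\cK\simeq D(k)$.

(iii) Use Lemma \ref{split-lem}, and apply (ii) to both categories.
\end{proof}

Let $F\subset X_A$ be a finite subgroup with a lifting to the Heisenberg
extension. Let $\widetilde X\to X_A$ be the isogeny dual to $X_A\to X_A/F$.
A point of $\widetilde X$ is a point $x\in X_A$ with a trivialization of the
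extension $\La|_{x\times F}$. In particular, the lifting embeds $F$ in
$\widetilde X$.

\begin{lem}\label{finite-lem}
The equivariant category $\cD=D(A)_F$ is a Schr\"odinger category with
$Y=\widetilde X/F$. Its gerbe is trivial on $\widetilde X$, and the
forgetful functor $\End(\cD)\to\End(D(A))$ is pull-back to $\widetilde X$
followed by push-forward to $X_A$.
\end{lem}

\begin{proof}
The category $\End(\cD)$ consists of $F\times F$-equivariant objects of
$D(X_A)$. The diagonal acts by tensoring with the line bundles
$\La|_{f\times X_A}$, so its equivariant objects are sheaves on
$\widetilde X$. The quotient $F$ acts freely on $\widetilde X$, and we obtain
twisted sheaves on $Y$. The skyscraper at the image of a point of
$\widetilde X$ is $t_x$, made to commute with $F$ by the given
trivialization. These functors form the extension $\cH$. Its commutator
pulls back to the same biextension of $\widetilde X\times\widetilde X$ as
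that of $X_A$. The latter pull-back defines an isogeny of degree $|F|^2$, so
$Y\to\hat Y$ has degree one. The identity component of the preimage of
$\hat A$ in $\widetilde X$ maps onto a Lagrangian subvariety of $Y$.
\end{proof}

For twisted abelian varieties this description of $\End(\cD)$ is the twisted
Orlov functor of \cite{LLT}.

\subsection{Twisting data and symplectic $1$-motives}\label{data-sec}

{\it Twisting data} $T$ on $A$ consist of a formal $k$-group $G$, a
homomorphism $\phi=(f,f'):G\to X_A$, and a lifting $\rho$ of $\phi$ to the
Heisenberg extension \cite[\S3.7]{P}. Integrating $\rho$ over $G$ gives a
kernel algebra $\cA=\cA_T$ on $A$. Let $D(T)$ be the derived category of
$\cA$-modules. By the Barr--Beck theorem this is the category of
$\cA$-modules in $D(A)$, that is, of $G$-equivariant objects. Every category
of twisted equivariant sheaves on a generalized $1$-motive is brought to
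this form by pushing forward to the abelian quotient; see the proof of
\cite[Theorem 4.5.1]{P}.

Explicitly, $\cA=\bigoplus_{\ga\in G(k)}\rho(\ga)\circ\cU$. Here $\rho(\ga)$
is a line bundle on the graph of translation by $f(\ga)$, and $\cU$ is the
enveloping algebra of an extension of the Lie algebroid $V\ot\cO_A$ by
$\cO_A$, where $V=\Lie G$. The local lifts to $\cU$ of an element $v\in V$
form an $\cO_A$-torsor, preserved by conjugation with each $\rho(\ga)$.
A lift acts on $\cO_A$ by an invariant vector field, and the commutator of
any two lifts is a function.

We call $T$ {\it reduced} if $\phi$ is injective on the torsion subgroup of
$G$.

\begin{lem}\label{red-lem}
For every $T$ there are reduced twisting data $T_0$ on $A$ and an integer
$n\ge1$ with $D(T)\simeq D(T_0)^{\oplus n}$.
\end{lem}

\begin{proof}
Let $g\in\ker\phi$ have prime order $\ell$. Then $\rho(g)$ has a generator $x$
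with $x^\ell=1$, which gives orthogonal idempotents $e_1,\dots,e_\ell$ in
$\cA$. Conjugation by $G$ multiplies $x$ by a character
$\chi:G\to\mu_\ell$. If $\chi=1$ then $\cA=\prod e_i\cA$. The factors come
from twisting data for $G/\langle g\rangle$ with the same $\phi$ and $\tau$,
so they are isomorphic. If $\chi\neq1$ then the $e_i$ are conjugate. Hence
$\cA$ is Morita equivalent to $e_1\cA e_1$, which comes from twisting data
for $\ker\chi/\langle g\rangle$. Now use induction on the order of the
torsion subgroup.
\end{proof}

Let $T$ be reduced. Write $G=F\times H$, with $F$ finite and
$H=\Ga\times V^\f$ torsion free. Then $H$ acts on the Schr\"odinger category
$\cD=D(A)_F$ through a lifting $\rho:H\to\cH$ of a homomorphism
$\phi:H\to Y$. Thus $D(T)$ is the category of modules in $\cD$ over the
algebra $\cB=\int_H\rho\in\End(\cD)$, whose support is $\phi(\Ga)$.

\begin{defi}
The {\it symplectic $1$-motive} of reduced twisting data $T$ is
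$X(T)=(Y,\La,H,\phi,\tau)$, where $\tau=\tau_\rho$. A {\it symplectic
isomorphism} $X(T)\to X(T')$ is a pair of isomorphisms
$h:(Y,\La)\to(Y',\La')$ and $\theta:H\to H'$ such that $\phi'\theta=h\phi$
and $\theta^*\tau'=\tau$. For general $T$ we set $n(T)=n$ and
$X(T)=X(T_0)$, with $n$ and $T_0$ as constructed in Lemma \ref{red-lem}.
\end{defi}

Theorem \ref{main-thm} will show that these invariants do not depend on the
choices made. The quintuple above is the symmetric description of a Laumon
$1$-motive $[H\to E]$ with a skew-symmetric self-duality. Namely, $E$ is the
extension of $Y$ by $H^*$ whose points are points $y\in Y$ with a
trivialization of $\La|_{y\times H}$, and $\tau$ gives the map $H\to E$.

\begin{ex}
Let $K=[G_1\to E_1]$ be a Laumon $1$-motive. Thus $E_1$ is an extension of $A$
by $G_2^*$, and $G_1,G_2$ are torsion free. Equivalently, we are given maps
$G_1\to A$, $G_2\to\hat A$ and a trivialization of the Poincar\'e biextension
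over $G_1\times G_2$. These define twisting data $T$ for $G_1\times G_2$ with
$D(T)=D(\Qcoh K)$, see the proof of \cite[Theorem 4.4.2]{P}. Here $E$ is the
product of $E_1$ and the extension of $\hat A$ by $G_1^*$. Hence
$X(T)=K\times\Du(K)$, with the skew-symmetrization of the Poincar\'e
biextension.
\end{ex}

A point $e\in E$ over $y$ makes $t_y$ commute with $H$, so it defines an
autoequivalence $t_e$ of $D(T)$. We have $t_et_{e'}\simeq t_{e+e'}$ for
$e,e'\in E(\Omega)$. The $t_e$ form a twisted family over $E$, and an
untwisted one over the connected group $E\times_Y\widetilde X$.
Let $\ind:\cD\to D(T)$ and $\res:D(T)\to\cD$ be the free and forgetful
functors.

Given a central extension of $H$ by $\G_m$ with commutator $c$, we write
$k_c[H]$ for the twisted group algebra. It is generated by units $x^\ga$,
$\ga\in\Ga$, and by $V$, with $x^\ga x^\delta\in k^*x^{\ga+\delta}$ and
$$x^\ga x^\delta=c(\ga,\delta)x^\delta x^\ga,\qquad
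[v,x^\ga]=c(v,\ga)x^\ga,\qquad [v,w]=c(v,w).$$
It is a noetherian domain, its ordered monomials form a basis, and its units
are the nonzero multiples of the $x^\ga$.

\begin{lem}\label{basic-lem}
Let $T$ be reduced.

\noindent (i) For $e$ over $y$ one has
$\ind\circ\, t_y\circ\res\simeq\int_{\xi\in H^*}t_{e+\xi}$.

\noindent (ii) The identity is a compact object of $\End(D(T))$.

\noindent (iii) The ring $\Hom(\Id_\cD,\cB)$ is a domain. Hence $\cB$ is
indecomposable as a left module, as a right module and as a bimodule, and
$D(T)$ is indecomposable.
\end{lem}

\begin{proof}
An $\cO(H^*)$-module is a representation of $H$, and integrating it against
the $t_\xi$ gives the functor of tensoring with this representation.
The regular representation gives $\ind\circ\res$. Composing with $t_e$ proves
(i). The functor $\ind\circ\res$ is the free bimodule on the compact object
$\Id_\cD$, so the Koszul resolution of the trivial representation gives (ii).
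Finally, split $\cH$ over $Y^\f$. This identifies the stalk $\cB_0$ of $\cB$
at the origin with a twisted group algebra of
$\ker(\phi|_\Ga)\times V^\f$, and $\Hom(\Id_\cD,\cB)$ is a subring of $\cB_0$.
\end{proof}

\section{Bimodules over twisted group algebras}\label{alg-sec}

\subsection{Growth}

We use the basic properties of Gelfand--Kirillov dimension \cite{KL}.
For $H=\Ga\times V^\f$ torsion free,
$\GK k_c[H]=\operatorname{rk}\Ga+\dim V$. A finitely generated
$k_c[H]$-module has smaller dimension exactly when it is torsion.

\begin{lem}\label{gk-lem}
Let two finitely generated algebras $R_1$ and $R_2$ over a field act on $M$.
Assume that the actions commute and that $M$ is finitely generated over each
algebra.

\noindent (i) The module $M$ has the same dimension over $R_1$, $R_2$ and
$R_1\ot R_2$.

\noindent (ii) Let $R_1$ and $R_2$ be twisted group algebras as above, of the
same dimension. Then the two torsion submodules of $M$ coincide, and
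$\Frac(R_1)\ot_{R_1}M=\Frac(R_2)\ot_{R_2}M$.
\end{lem}

\begin{proof}
Let $M^0$ be a finite-dimensional subspace generating $M$ over each algebra.
For the filtrations by word length we have
$R_1^{\le1}M^0\subset R_2^{\le a}M^0$ for some $a$. Hence
$R_1^{\le j}R_2^{\le j}M^0\subset R_2^{\le(a+1)j}M^0$, which gives (i).
Applying (i) to the torsion submodules shows that they coincide. A nonzero
element of $R_2$ therefore acts injectively on the finite-dimensional
$\Frac(R_1)$-space $\Frac(R_1)\ot M$, and so it acts bijectively. The same holds
with the indices exchanged.
\end{proof}

Let $A_n(\KK)$ be the Weyl algebra over a field $\KK\supset k$. We use the
following facts \cite{Bj}. A nonzero finitely generated module has dimension
at least $n$, and it is called holonomic if equality holds. The cokernel of
$x_1-a$ or of $\partial_1$ on a holonomic module is holonomic or zero over
$A_{n-1}(\KK)$.

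\begin{lem}\label{hol-lem}
Let $M\neq0$ be a holonomic $A_n(\KK)$-module. There is a right ideal
$\mathfrak a\subset A_n(k)$ such that $M/\mathfrak aM$ is nonzero and
finite-dimensional over $\KK$.
\end{lem}

\begin{proof}
By induction it suffices to show that $\partial_1$, or $x_1-a$ for some
$a\in k$, is not surjective on $M$. If $M$ is torsion over $\KK[x_1]$, then
$\partial_1$ is not surjective by Kashiwara's lemma. Otherwise $x_1$ is
dominant on a component of the support of $M$. Along a smooth dense open
subset of this component, $M$ is the direct image of a nonzero vector bundle
with connection. For all but finitely many $a\in k$ the hyperplane $x_1=a$
meets this subset transversally in a nonempty set. For such $a$ we have
$M/(x_1-a)M\ne0$.
\end{proof}

\subsection{Bimodules of rank one}

Let $\bH=\Pi\times(V_1\oplus V_2)^\f$ be a torsion free formal $k$-group with
a central extension by $\G_m$, whose commutator is $c$.
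Let $H_i=\Pi_i\times V_i^\f$, $i=1,2$, be mutually orthogonal subgroups, and
put $R_i=k_c[H_i]$.

\begin{prop}\label{rank-one-prop}
Let $M$ be a $k_c[\bH]$-module which is finitely generated and torsion free
of rank one over both $R_1$ and $R_2$. Let $U$ be a finite-dimensional space
of commuting locally nilpotent operators on $M$. Assume that $U$ commutes with
all the $x^\ga$ and that $[V_1\oplus V_2,U]\subset k$.

\noindent (i) There is an isotropic subgroup
$I=\Delta\times\mathfrak d^\f$ of $\bH$ such that
$\bH=I\times H_1=I\times H_2$ and $[\mathfrak d,U]=0$.

\noindent (ii) Let $C\subset R_2$ be the twisted group algebra of the
subgroup of $H_2$ commuting with $\Delta$ and $U$. Then $M=R_2\ot_CM'$, where
$M'$ is a joint eigenspace of $\Delta$ and $U$, stable under $\mathfrak d$.
\end{prop}

\begin{proof}
{\it Step 1: the lattice $\Delta$.}
Identify $M$ with a left ideal of $R_2$. To $0\ne a\in R_2$ we attach three
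quantities: its degree in $V_2$; the exponent $\nu(a)$ of its leading
monomial, for a monomial order refining the degree; and the support function
$s(a)$ of its Newton polytope in $\Pi_2\ot\mathbb R$. All three are additive
on products and invariant under conjugation by $x^\ga$ for $\ga\in\Pi$.
Any two nonzero $m,m'\in M$ satisfy a relation $am=a'm'$ with $a,a'\neq0$.
Applying $x^\ga$ to this relation, we see that the operator $x^\ga$ changes
each of the three quantities by an amount independent of $m$.

Now iterate $x^{\pm\ga}$. Degrees are nonnegative, so the degree does not
change. If $s$ changes by $s_\ga$ then $s(m)+js_\ga$ is convex for every
$j\in\Z$, so $s_\ga$ is linear. Thus $x^\ga$ translates all Newton polytopes
by a vector $\delta(\ga)$, and $\delta:\Pi\to\Pi_2$ is a retraction.

Let $\Delta=\ker\delta$. Elements with given degree and Newton polytope span a
finite-dimensional space, so $\Delta$ is exactly the set of $\ga$ for which
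$x^\ga$ acts locally finitely on $M$. This description is symmetric in the
two indices. Hence $\Pi=\Delta\oplus\Pi_1=\Delta\oplus\Pi_2$. For
$\ga\in\Delta$, local finiteness also shows that $x^\ga$ preserves $\nu$.
So these operators act on the one-dimensional quotients of the filtration
defined by $\nu$, and therefore $\Delta$ is isotropic.

{\it Step 2: logarithms.}
For $\ga\in\Delta$ let $\ell_\ga$ be the logarithm of the unipotent part of
$x^\ga$ on $M$. For $v\in V_1\oplus V_2$ and a polynomial $q$ we have
$[v,q(x^\ga)]=c(v,\ga)x^\ga q'(x^\ga)$. Hence $v$ preserves the generalized
eigenspaces of $\Delta$, and $[v,\ell_\ga]=c(v,\ga)$. Let $\fu$ be the span of
$U$ and the $\ell_\ga$. It satisfies all the hypotheses imposed on $U$.

An element of $\fu$ commuting with $V_2$ is a noninjective endomorphism of a
torsion free $R_2$-module of rank one, so it vanishes. Thus $V_2\to\fu^*$ is
surjective, and so is $V_1\to\fu^*$. Let $W\subset V_1\oplus V_2$ be the
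commutant of $\fu$, and let $W_i=W\cap V_i$. Then $W$ is orthogonal to
$\Delta$, and $W+V_i=V_1\oplus V_2$. Lemma \ref{gk-lem}(i) and Step 1 give
$\dim V_1=\dim V_2$, hence $\dim W_1=\dim W_2$. To prove (i) it remains to find
an isotropic common complement $\mathfrak d$ of $W_1$ and $W_2$ in $W$.

{\it Step 3: eigenspaces.}
Choose $v_1,\dots,v_r\in V_2$ mapping to a basis of $\fu^*$. Let $M_\chi$ be a
generalized eigenspace of $\Delta$, and let $M'_\chi\subset M_\chi$ be the
kernel of $\fu$. Kashiwara's lemma gives
$M_\chi=\bigoplus_\alpha v^\alpha M'_\chi$, the sum being over ordered
monomials. The group $\Pi_2$ permutes the spaces $M'_\chi$, with stabilizer
$\Pi_2'=\Pi_2\cap\Delta^\perp$. Since $C=k_c[\Pi'_2\times W_2^\f]$, it follows
that $M=\bigoplus R_2\ot_CM'_\chi$, with one summand for each $\Pi_2$-orbit.
There is only one summand, as $M$ is torsion free of rank one. Thus
$M=R_2\ot_CM'$, where $M'$ is stable under $W$. This gives (ii) once
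$\mathfrak d\subset W$ is found. By faithful flatness, $M'$ is finitely
generated over $C$.

{\it Step 4: a trace.}
Write $W_i=N_i\oplus S_i$, where $N_i$ is the radical of $c|_{W_i}$ and
$\dim S_i=2m_i$. Both $\Pi_2'$ and $W_2$ are orthogonal to
$\Pi=\Delta\oplus\Pi_1$. So $C$ is the Weyl algebra $A_{m_2}$ over the
commutative domain $C_0=k[\Pi_2']\ot\operatorname{Sym}N_2$.
Put $\KK=\Frac(C_0)$. The nonzero module $M'_\KK=\KK\ot_{C_0}M'$ is finitely
generated over $A_{m_2}(\KK)$, and $S_1$ gives a commuting action of
$A_{m_1}(\KK)$. By the estimate in the proof of Lemma \ref{gk-lem}(i), its
dimension over $A_{m_1+m_2}(\KK)$ is at most $2m_2$. Hence $m_1\le m_2$.
By symmetry $m_1=m_2$. Therefore $\dim N_1=\dim N_2$, and $M'_\KK$ is
holonomic.

Let $W'\subset W$ be the orthogonal complement of $S_1\oplus S_2$. It contains
$N_1$ and $N_2$. We claim that the orthogonal $W''$ of $N_2$ in $W'$ is
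isotropic. Each $w\in W''$ commutes with $A_{m_1+m_2}(k)$. It acts on $\KK$ by
the derivation $\partial_w$ with $\partial_wN_2=0$ and
$\partial_wx^\ga=c(w,\ga)x^\ga$. By Lemma \ref{hol-lem}, $W''$ acts on a
quotient $\KK^d\neq0$ of $M'_\KK$ by operators $\partial_w+a_w$, where the $a_w$
are matrices. Taking the trace of a commutator gives
$$d\cdot c(w,w')=\partial_w\tr a_{w'}-\partial_{w'}\tr a_w .$$
Expand elements of $\KK$ as iterated Laurent series in a basis of $\Pi'_2$.
The right-hand side has zero constant term, which proves the claim.
By symmetry the orthogonal of $N_1$ in $W'$ is also isotropic.

{\it Step 5: the complement.}
Let $\fr$ be the radical of $W'$. By Step 4 the images of $N_1$ and $N_2$ in
$W'/\fr$ are Lagrangian. They are orthogonal to each other, so they coincide.
In particular $N_1\cap\fr$ and $N_2\cap\fr$ have equal dimension. Take
$\mathfrak d$ to be the sum of a common complement of these two subspaces in
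$\fr$, a lift to $W'$ of a Lagrangian complement to the image of $N_1$, and
the graph of an isomorphism $(S_1,c)\simeq(S_2,-c)$.
\end{proof}

\section{Families of autoequivalences}\label{fam-sec}

Throughout this section $T$ is reduced and $\cA=\cA_T$. We fix a smooth
connected quasiprojective variety $B$ with a base point $0$. We also fix
mutually inverse families $\Theta,\Theta'$ of autoequivalences of $D(T)$ over
$B$, with $\Theta_0\simeq\Id$. We regard them as complexes of
$\cA$-bimodules on $B\times A\times A$. Juxtaposition of bimodules denotes
their convolution over $\cA$.

\subsection{Spreading out}

The algebra $\cA$ is specified by finitely many coherent sheaves, maps and
identities. So $A$, $B$ and $\cA$ have models over a finitely generated
subring $\fo\subset k$, with the structure described in section
\ref{data-sec}. We may assume that $B$ has smooth geometrically connected
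fibers over $\fo$. A module is {\it finitely generated} if it is generated by
a coherent subsheaf.

\begin{lem}\label{flat-lem}
Let $M$ be a left module, right module or bimodule over $\cA_\fo$ on
$(B\times A\times A)_\fo$, generated by a coherent subsheaf $\cF$. Then $M$ is
noetherian. After inverting a nonzero element of $\fo$, both $M$ and $M/\cF$
are flat over $\fo$.
\end{lem}

\begin{proof}
Consider monomials in a basis of $V$ and in monoid generators of $G(k)$,
using two copies of these in the bimodule case. Order their exponents
$\alpha\in\N^r$ by degree and then lexicographically. This filters $M$ with
successive quotients $t_\alpha(\cF/\cF_\alpha)$. Here $t_\alpha$ is a
translation followed by tensoring with a line bundle, and
$\cF_\alpha\subset\cF_{\alpha+\beta}$. Submodules of $M$ give similar
increasing families of subsheaves of $\cF$, so the usual proof of the Hilbert
basis theorem applies. Every infinite sequence in $\N^r$ has an infinite
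subsequence that is nondecreasing in each coordinate. Hence only finitely
many different $\cF_\alpha$ occur. Apply generic flatness to the sheaves
$\cF/\cF_\alpha$.
\end{proof}

\begin{lem}\label{spread-lem}
For $\fo$ large enough, $\Theta$ and $\Theta'$ descend to mutually inverse
compact bimodules over $\cA_\fo$ with $\Theta_0\simeq\cA_\fo$. Their cohomology
sheaves are finitely generated on each side.
\end{lem}

\begin{proof}
Over $k$ the invertible objects $\Theta,\Theta'$ are compact as left modules
and as right modules. They are compact as bimodules by Lemma
\ref{basic-lem}(ii). Compact bimodules are retracts of finite extensions of
free bimodules on perfect complexes, so they descend to some $\fo$.

Let $M$ be a cohomology sheaf of such a model. Choose a coherent
$\cF\subset M$ generating $M$ as a bimodule and generating $M_k$ on each side.
After localizing $\fo$, the product of $\cF$ on the right with the generators
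of $\cA_\fo$ lies in $\cA_\fo\cF$. Then $\cA_\fo\cF$ is a sub-bimodule, so it
equals $M$. The other side is treated in the same way.

It follows that $\Theta\Theta'$, $\Theta'\Theta$ and $\Theta_0$ have bounded,
finitely generated cohomology over $\fo$. The isomorphisms from $\cA$ to these
objects descend as morphisms, because $\cA_\fo$ has a resolution by free
bimodules on vector bundles. Their cones vanish over $k$, and hence over a
localization of $\fo$.
\end{proof}

\subsection{Positive characteristic}

In this subsection we base change along a homomorphism
$\fo\to\kappa=\overline{\mathbb F}_p$ and omit the subscript $\kappa$.
Let $Z$ be the center of $\cA$, that is, its ring of bimodule endomorphisms.

\begin{lem}\label{center-lem}
The $\kappa$-algebra $Z$ is finitely generated, and $\cA$ is coherent over
$\cO_{A\times A}\ot Z$.
\end{lem}

\begin{proof}
Every point of $X_A(\kappa)$ is torsion. If $\phi(\ga)=0$ then $\rho(\ga)$ is
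generated by a global unit $x$ commuting with $\cO_A$. Since $A$ is proper,
conjugation by $x$ multiplies each $\rho(\ga')$ by an element of $\kappa^*$
and adds a constant to the lifts of each $v\in V$. So a power of $x$ is
central.

Fix $v\in V$, with local lifts $v_i$ on an affine covering, and let
$q=\sum a_jt^{p^j}$ be an additive polynomial. Jacobson's formula
$(D+g)^p=D^p+g^p+\operatorname{ad}(D)^{p-1}g$, valid for a function $g$ and
$D$ normalizing $\cO_A$, shows that $q(v_i)-q(v_{i'})$ is a function.
We get a class in $H^1(A,\cO)$. Also, $q(v_i)$ acts on $\cO_A$ by an invariant
vector field. If the class and the vector field vanish, we can correct the
$q(v_i)$ by functions to obtain a global section $z$ of $\cU$ commuting with
$\cO_A$. The commutator of $z$ with a lift of $w\in V$ is a global function,
and so is the difference between $z$ and its conjugate by $\rho(\ga)$.
These are constants. Thus centrality of $z$ imposes finitely many linear
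conditions on $q$, and there is a central element whose symbol is a positive
power of $v$.

We have found a finitely generated subalgebra $Z_0\subset Z$ with $\cA$
coherent over $\cO\ot Z_0$. By properness $Z\subset H^0(A\times A,\cA)$ is
finite over $Z_0$.
\end{proof}

Let $\bar A$ be the quotient of $A$ by the finite group $f(G(k))$, and let
$d:A\times A\to\bar A$ be induced by the difference map. Note that
$d(\supp\cA)=\{0\}$.

\begin{prop}\label{charp-prop}
The image of $\supp\Theta$ in $B\times\bar A$ has finite fibers over the
closed points of $B$.
\end{prop}

\begin{proof}
Let $s$ be a closed point of $S=\Spec Z$, and let $\cK_s$ be the Koszul complex
of $\cA$ with respect to generators of the maximal ideal of $s$. It is a
nonzero complex of bimodules with bounded coherent cohomology. Consider the
family
$$\cP_{b,b'}=\Theta_b\,\cK_s\,\Theta'_{b'},\qquad (b,b')\in B\times B.$$
By Lemma \ref{spread-lem} it has bounded coherent cohomology on
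$B\times B\times A\times A$. Write $b\sim b'$ if $d(\supp\cP_{b,b'})$ is finite.
This is an open condition, because $A$ is proper. The relation is reflexive,
since $\cP_{b,b}$ is a finite extension of shifts of $\cA$. It is also
transitive. Indeed, $\cK_s$ is a direct summand of $\cK_s\cK_s$, so
$\cP_{b,b''}$ is a direct summand of $\cP_{b,b'}\cP_{b',b''}$, and the bar
construction gives
$$d(\supp\cP_{b,b''})\subset d(\supp\cP_{b,b'})+d(\supp\cP_{b',b''}).$$
For any $b$, the nonempty open sets $\{b':b\sim b'\}$ and $\{b':b'\sim0\}$
meet. Hence $b\sim0$.

Let $Z$ act on $\Theta$ on the right. By Lemma \ref{center-lem}, $\Theta$ is
then a coherent complex on $B\times S\times A\times A$. Let
$\Sigma\subset B\times S\times\bar A$ be the closed image of its support.
The fiber $\Sigma_{b,s}=d(\supp\Theta_b\cK_s)$ is nonempty, and we have just
shown that it is finite.

We claim that $\Sigma_{b,s}$ is a single point. Let $\widehat Z$ be the
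completion of $Z$ at $s$. Since $\Theta_b$ is invertible, the
$(\cA,\cA\ot_Z\widehat Z)$-bimodules $\Theta_b\ot_Z\widehat Z$ and
$\cA\ot_Z\widehat Z$ have the same endomorphism ring. By flatness this ring is
$\widehat Z$, which is local. A decomposition of
$\Sigma_b\times_S\Spec\widehat Z$ into disjoint closed subsets would decompose
the bimodule $\Theta_b\ot_Z\widehat Z$. So this proper
$\widehat Z$-scheme is connected, and so is its closed fiber. This proves the
claim.

Stratify $S_{\rm red}$ by finitely many smooth connected varieties $S^\circ$.
Over $B\times S^\circ$ the projection from $\Sigma$ is finite and bijective.
After composing with a power of the Frobenius isogeny of $\bar A$, it
therefore defines a morphism $u$ from $B\times S^\circ$ to an abelian variety.
By a theorem of Weil \cite[Theorem 3.4]{Mi}, a morphism from a product of
smooth varieties to an abelian variety has the form $u_1(b)+u_2(s)$.
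Since $\Theta_0\simeq\cA$ we have $u(0,s)=0$, so $u_2$ is constant. Thus for
fixed $b$ each stratum contributes a single point of $\bar A$.
\end{proof}

\subsection{Supports in characteristic zero}

We return to the field $k$, and regard $\Theta_b$ as a $\cB$-bimodule in
$\End(\cD)$.

\begin{prop}\label{local-prop}
For every $b\in B(\Omega)$ the support of $\Theta_b$ in $Y_\Omega$ is a single
coset of $\phi(\Ga)$ in $Y(\Omega)$.
\end{prop}

\begin{proof}
For each of the finitely many cohomology sheaves of $\Theta_\fo$ choose a
coherent generating subsheaf $\cF$. By Lemma \ref{flat-lem} we may assume that
$\cF_\kappa$ embeds in a cohomology sheaf of $\Theta_\kappa$ for every
$\fo\to\kappa$. The image of $\supp\cF$ under the difference map is closed in
$(B\times A)_\fo$. The locus in $B_\fo$ over which it has fibers of positive
dimension is closed. By Proposition \ref{charp-prop} this locus has no closed
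points, so it is empty.

Consequently, the support of $\Theta_b$ in $(A\times\hat A)_\Omega$ projects to
closed points of $A_\Omega$. The Fourier--Mukai transform carries $T$ to
reduced twisting data on $\hat A$ and exchanges the two factors of $X_A$, up to
sign \cite[\S3.7]{P}. So the support also projects to closed points of
$\hat A_\Omega$, and it therefore consists of closed points. By Lemma
\ref{finite-lem} the same is true of the support in $Y_\Omega$. Hence the
bimodule $\Theta_b$ is a direct sum of pieces supported on cosets of
$\phi(\Ga)$. Being invertible, it is indecomposable by Lemma
\ref{basic-lem}(iii) applied over $\Omega$.
\end{proof}

\section{Equivalences between twisted generalized $1$-motives}\label{main-sec}

In the first two subsections $T$ and $T'$ are reduced and
$\Phi:D(T)\to D(T')$ is an equivalence. Objects attached to $T'$ carry a prime.
Put $\cM=\Fun(\cD,\cD')$ and
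$$M=\res'\circ\,\Phi\circ\ind\in\cM,\qquad N=\res\circ\,\Phi^{-1}\circ\ind'.$$
Then $M$ is a $(\cB',\cB)$-bimodule. Composition with $\Phi$ is an equivalence
from left $\cB$-modules in $\End(\cD)$ to left $\cB'$-modules in $\cM$, sending
$\cB$ to $M$. Hence $M$ is compact and indecomposable as a left $\cB'$-module.
The same holds for $M$ as a right $\cB$-module.

\subsection{The Lagrangian correspondence}

\begin{prop}\label{lagr-prop}
There is a Lagrangian subvariety $L\subset Y\times Y'$ such that both
projections of $L$ are isogenies, $L\cap Y\subset\phi(\Ga)$ and
$L\cap Y'\subset\phi'(\Ga')$. If $\cM$ is realized by twisted sheaves on
$Q=(Y\times Y')/L$, then the support of $M$ is a subset of $Q(k)$ which is both
a single $\Ga$-orbit and a single $\Ga'$-orbit.
\end{prop}

\begin{proof}
Apply Proposition \ref{local-prop} to the family
$\Theta_e=\Phi t_e\Phi^{-1}$ over $E\times_Y\widetilde X$. We find that the
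support $\Sigma\subset E\times Y'$ of this family has exactly one coset of
$\phi'(\Ga')$ over each $e\in E(\Omega)$. Since
$\Theta_e\Theta_{e'}\simeq\Theta_{e+e'}$, the $\Omega$-points of $\Sigma$ form a
subgroup.

Let $Z$ be the closure of a point of $\Sigma$ over the generic point of $E$.
Then $\dim Z=\dim E$. The sum of two independent generic points of $Z$ lies in
$\Sigma$ over the generic point of $E$. So $Z+Z\subset Z+a$ for some
$a\in\phi'(\Ga')$, and $\widetilde E=Z-a$ is a connected algebraic subgroup
isogenous to $E$. Every point of $\widetilde E$ is a difference of two generic
points over a larger field. Hence $\Sigma=\widetilde E+\phi'(\Ga')$.
The identity component of the preimage of $H^*$ in $\widetilde E$ is affine, so
it maps trivially to $Y'$. Therefore $\supp\Theta_e$ depends only on the image of
$e$ in $Y$, and the image $L$ of $\widetilde E$ in $Y\times Y'$ projects
isogenously to $Y$.

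Define an endofunctor of $\cM$ by $\cW(\Psi)=\tr(N\Psi)\ot M$. By Lemma
\ref{schr-lem}(i), a point $(y,y')$ lies in $\supp\cW$ exactly when
$\tr(Nt_{y'}^{-1}Mt_y)\ne0$, that is, when $y'\in\supp(Mt_yN)$. By Lemma
\ref{basic-lem}(i) we have $Mt_yN=\int_{H^*}\Theta_{e+\xi}$. So
\begin{equation}\label{W-eq}
\supp\cW\subset L+\phi'(\Ga'),
\end{equation}
and the fiber of $\supp\cW$ over any $y$ lies in one coset of $\phi'(\Ga')$.
The same argument for $\Phi^{-1}$ shows that the fiber over any $y'$ lies in one
coset of $\phi(\Ga)$.

Let $z\in L^\perp(k)$. Conjugation by $t_z$ tensors $\cW$ with a line bundle
pulled back from $(Y\times Y')/L$. This bundle is trivial near each coset of $L$,
and by \eqref{W-eq} $\cW$ is a direct sum of pieces supported on such cosets.
Hence $t_z\cW t_z^{-1}\simeq\cW$. Evaluate both sides on some $\Psi$ with
$\tr(Nt_z^{-1}\Psi)\neq0$. We see that $t_zM$ is a retract of a sum of shifts of
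$M$. So $t_z\cW$ is a retract of a sum of shifts of $\cW$, and $\supp\cW$ is
stable under $L^\perp(k)$.

By \eqref{W-eq} this gives $L^\perp(k)\subset L(k)+\phi'(\Ga')$. As $L^\perp(k)$
is divisible and $\Ga'$ is finitely generated, $L^\perp\subset L$. Thus
$\dim Y\ge\dim Y'$. By symmetry equality holds, so $L$ is Lagrangian.
Now $\supp\cW$ is stable under $L(k)$, and the description of its fibers gives
$L\cap Y\subset\phi(\Ga)$ and $L\cap Y'\subset\phi'(\Ga')$. In particular both
intersections are finite.

Finally, the kernel of $\cW$ on $Q\times Q$ is the external product of $M$ and a
nonzero twisted complex representing $\tr(N\,\cdot)$. By \eqref{W-eq} the
difference map sends its support to closed points of $Q$. Taking independent
generic points in the two factors, we see that both factors are supported on
closed points. So $M$ is the direct sum of its stalks. The last assertion
follows from the indecomposability of $M$ on each side.
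\end{proof}

\subsection{The stalk of the kernel}\label{stalk-sec}

Composing $\Phi$ with some $t_{e'}$, we may assume that the stalk $M_0$ of $M$ at
$0\in Q$ is nonzero. We first describe the structure carried by this stalk.

Let $J=L(k)\times(Y\times Y')^\f=L(k)\times L^\f\times Y^\f$. We extend the chosen
splitting over $L$ to a splitting $\sigma$ of the Heisenberg extension of $\cM$
over $J$, following section \ref{heis-sec}. Choose a splitting over $Y^\f$. Its
trivialization of the commutator pulls back to one over $L^\f\times Y^\f$ along the
projection $L\to Y$. Over $L(k)\times Y^\f$ choose any trivialization.
With these choices, $\tau_\sigma$ on $Y'^\f\times Y^\f$ is the tautological
trivialization, which expresses that left and right composition commute.
The same is true on $(J\cap Y')\times Y^\f$ and on $Y'^\f\times(J\cap Y)$, since a
finite group has no nontrivial pairing with an infinitesimal one.

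The splitting $\sigma$ identifies the subcategory $\cM_0\subset\cM$ of objects
supported at $0$ with torsion sheaves on $Q^\f$, on which $J$ acts by
translations. By Cartier duality these are representations of the vector group
$U=(\Lie Q)^*$. Endofunctors of $\cD$ supported at the origin are also
representations of $U$, via $Y^\f\simeq Q^\f$. They act on $\cM_0$ by tensor
product.

The preimage of $J$ in $H\times H'$ is $\bH=\Pi\times(V\oplus V')^\f$, where
$$\Pi=\{(\ga,\ga')\in\Ga\times\Ga':(\phi\ga,\phi'\ga')\in L\}.$$
Both projections $\bH\to H$ and $\bH\to H'$ are surjective, by the last assertion
of Proposition \ref{lagr-prop}. The liftings $(\rho,\rho')$ and $\sigma$ over $\bH$
differ by a central extension. Let $c$ be its commutator. Then $M_0$ is a complex
of $k_c[\bH]$-modules, and $U$ acts locally nilpotently on its cohomology.
This action commutes with the $x^\ga$, and up to sign $[v,u]$ is the value of
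$u\in U$ on the image of $v$ in $\Lie Q$.

Put $H_1=\bH\cap H$, $H_2=\bH\cap H'$ and $R_i=k_c[H_i]$.

\begin{prop}\label{stalk-prop}
The subvariety $L$ is the graph of an isomorphism $h:(Y,\La)\to(Y',\La')$, and
$H_1$ and $H_2$ are orthogonal. The cohomology of $M_0$ is finitely generated over
each $R_i$, and exactly one $H^j(M_0)$ is not torsion. Its quotient $\overline M$
by the torsion submodule satisfies the hypotheses of Proposition
\ref{rank-one-prop}.
\end{prop}

\begin{proof}
Let $H_1^0=\ker(\phi|_\Ga)\times V^\f$ and $R_1^0=k_c[H_1^0]=\cB_0^{opp}$. Define
$H_2^0$ and $R_2^0$ similarly. By Proposition \ref{lagr-prop},
$$[H_1:H_1^0]=|L\cap Y|,\qquad[H_2:H_2^0]=|L\cap Y'|.$$
By the choice of $\sigma$, $R_1^0$ commutes with $R_2$, and $R_2^0$ commutes with
$R_1$.

Passing to the stalk identifies left $\cB$-modules in $\End(\cD)$ supported on
$\phi(\Ga)$ with $U$-equivariant $\cB_0$-modules. It also identifies left
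$\cB'$-modules in $\cM$ supported on the orbit of $0$ with $U$-equivariant
$R_2$-modules. The latter category is generated by $R_2$, and $M$ is compact, so
$M_0$ is perfect over $R_2$. Symmetrically, it is perfect over $R_1$. So its
cohomology is finitely generated over all four algebras.

Under these identifications, composition with $\Phi$ becomes the functor
$M_0\ot_{\cB_0}-$, which is therefore fully faithful. Apply it to $\cB_0$ and
$\cB_0\ot\cO(U)$. Since $-\ot\cO(U)$ is right adjoint to forgetting the action of
$U$, we obtain
$$R_1^0\simeq R\Hom_{R_2}(M_0,M_0).$$
As $M_0$ is perfect, this gives
\begin{equation}\label{frac-eq}
\Frac(R_1^0)\simeq R\Hom_{R_2}\bigl(M_0,\Frac(R_1^0)\ot_{R_1^0}M_0\bigr).
\end{equation}
In particular $H^*(M_0)$ is not torsion over $R_1^0$. By Lemma \ref{gk-lem}(i) we get
$\GK R_1\le\GK R_2$, and equality holds by symmetry. Now Lemma \ref{gk-lem}(ii)
shows that the second argument in \eqref{frac-eq} is a complex over $\Frac(R_2)$.
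If $H^*(M_0)$ has total rank $a$ over $R_2$ and $b$ over $R_1^0$, then counting
dimensions in \eqref{frac-eq} gives $ab=1$.

By symmetry the total rank is also $1$ over $R_1$ and over $R_2^0$. The rank over
$R_i^0$ is $[H_i:H_i^0]$ times the rank over $R_i$. So $H_i=H_i^0$ and
$L\cap Y=L\cap Y'=0$. Thus $L$ is the graph of an isomorphism, which preserves
commutators because $L$ is Lagrangian. Finally, the torsion submodule of
$H^j(M_0)$ is stable under $k_c[\bH]$ and $U$, since their generators act on $R_2$
by automorphisms or derivations.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main-thm}
Let $T$ and $T'$ be twisting data on abelian varieties over $k$, for arbitrary
formal $k$-groups. The following conditions are equivalent:

\noindent (a) $D(T)$ and $D(T')$ are equivalent as $k$-linear triangulated
categories;

\noindent (b) they are equivalent as $k$-linear $\infty$-categories;

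\noindent (c) $n(T)=n(T')$, and there is a symplectic isomorphism
$X(T)\simeq X(T')$.
\end{thm}

\begin{proof}
The derived category of a Grothendieck category has a unique $k$-linear dg
enhancement \cite[Theorem A]{CS}. So (a) and (b) are equivalent. An equivalence
matches the indecomposable direct factors. By Lemmas \ref{red-lem} and
\ref{basic-lem}(iii) we may therefore assume that $T$ and $T'$ are reduced.

Let $(h,\theta)$ be a symplectic isomorphism. Lemma \ref{schr-lem}(iii) lifts $h$
to an equivariant equivalence $P:\cD\to\cD'$. It transports $\rho$ to a lifting with
the same $\phi$ and $\tau$ as $\rho'\theta$. These liftings are isomorphic by
section \ref{heis-sec}. Hence $P$ intertwines the actions of $H$ and $H'$, and it
induces an equivalence $D(T)\simeq D(T')$.

Conversely, let $\Phi$ be an equivalence. Proposition \ref{stalk-prop} gives $h$ and
$\overline M$, and Proposition \ref{rank-one-prop} gives a subgroup
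$I=\Delta\times\mathfrak d^\f\subset\bH$. This subgroup is complementary to the
kernels of the two surjections $\bH\to H$ and $\bH\to H'$. So it is the graph of an
isomorphism $\theta:H\to H'$. Since $\Delta\subset\Pi$ and $[\mathfrak d,U]=0$, the
group $I$ maps into $L$. This means that $\phi'\theta=h\phi$. Over $L$ the
trivialization $\tau_\sigma$ is the unique isomorphism of biextensions
$h^*\La'\simeq\La$. Hence $c|_I=\theta^*\tau'/\tau$. As $I$ is isotropic,
$\theta^*\tau'=\tau$.
\end{proof}

The example in section \ref{data-sec} gives the following special case.

\begin{cor}\label{main-cor}
Let $K$ and $K'$ be Laumon $1$-motives over $k$. Then
$D(\Qcoh K)\simeq D(\Qcoh K')$ if and only if there is an isomorphism
$K\times\Du(K)\simeq K'\times\Du(K')$ preserving the skew-symmetrized Poincar\'e
biextensions.
\end{cor}

\begin{rem}
Neither hypothesis on $k$ can be dropped. In characteristic $p$, the group $W_2$ of
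Witt vectors and the group $\G_a^2$ are isomorphic as varieties, but only the second
is killed by $p$. Over a field containing a nonsquare $a$, take $A=0$ and $G=\Z/2$.
The algebras $k[x]/(x^2-1)$ and $k[x]/(x^2-a)$ have the same $\phi$ and $\tau$, and
they are not derived equivalent.
\end{rem}

\subsection{The group of autoequivalences}

Let $T$ and $T'$ be reduced. Call an equivalence $D(T)\to D(T')$ {\it standard} if it
arises from a symplectic isomorphism as in the proof of Theorem \ref{main-thm}, for
some choice of $P$ and of the intertwining isomorphism. Its kernel is then
$\cB'\circ P$. Write $\operatorname{Sp}(X(T))$ for the group of symplectic
automorphisms, and $\operatorname{Auteq}D(T)$ for the group of isomorphism classes of
autoequivalences of the $\infty$-category $D(T)$.

\begin{thm}\label{aut-thm}
Let $T$ be reduced, with $X(T)=[H\to E]$. Assume that $H$ is discrete, or that $H$
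embeds in the largest semiabelian quotient of $E$. Then every equivalence
$D(T)\to D(T')$ with $T'$ reduced is standard, and there is an exact sequence
$$1\to\Z\times E(k)/\Ga\to\operatorname{Auteq}D(T)\to\operatorname{Sp}(X(T))\to1,$$
where $(n,e)$ maps to $t_e[n]$.
\end{thm}

\begin{proof}
Composing with standard equivalences, we may assume that $T'=T$ and that $L$ is the
diagonal. We can then take $Q=Y$, with the model $\cM=D(Y,\cH)$, and assume that $M$
is supported on $\phi(\Ga)$. By the proof of Proposition \ref{lagr-prop}, $N$ is also
supported on one coset of closed points. Being inverse to $M$, it is supported on
$\phi(\Ga)$. So $M_0$ and $N_0$ are mutually inverse complexes of $\cB_0$-bimodules.
We claim that $M_0=\overline M[-j]$, and that the module $M'$ of Proposition
\ref{rank-one-prop}(ii) is free of rank one over $C$.

Suppose first that $H$ is discrete, so that $\cB_0$ is a quantum torus. Spread out
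$M_0$ and $N_0$ as in Lemma \ref{spread-lem}, with $A$ and $B$ equal to a point.
Over $\kappa$ the quantum torus is an Azumaya algebra over a Laurent polynomial ring.
An invertible complex of bimodules over an Azumaya algebra with connected affine
center is a shift of a bimodule \cite{N}. By Lemma \ref{flat-lem}, $M_0$ and $N_0$
therefore have one cohomology module each. So $M_0[j]$ is an invertible bimodule.
It is projective over $R_2$ and hence equals $\overline M$. Then $M'$ is projective of
rank one over the Laurent polynomial ring $C$, so it is free.

Suppose next that $H$ embeds in the semiabelian quotient of $E$. The kernel of the map
from $H$ to this quotient consists of the points of $\ker\phi$ pairing trivially with
$\Ga$ under $\tau$. This is the subgroup defining $C$, so $C=k$ and $\dim M'=1$.
A nonzero ideal of $R_2$ stable under $\Delta$ and $U$ contains a joint eigenvector.
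As $C=k$, this eigenvector is a multiple of some $x^\ga$, so the ideal is $R_2$.
The torsion submodule of $H^*(M_0)$ is finitely generated over $R_1$, so its
annihilator in $R_2$ is such an ideal. Hence this submodule vanishes, and the claim
holds in this case too.

In both cases $M_0[j]$ is freely generated over $R_2$ by an eigenvector of $I$ killed
by $U$. This vector is a map $\Id_\cD\to M[j]$. It is $I$-equivariant for a suitable
isomorphism $\rho\simeq\rho\theta$, and it identifies $M[j]$ with the kernel of the
corresponding standard equivalence.

It remains to find the relations among standard equivalences. Suppose that $h$ is the
identity. Then conjugation by $P$ changes the family $t_z$ by a line bundle
$\La|_{y\times Y}$, so $t_y^{-1}P$ commutes with this family. The argument giving
\eqref{central-eq} shows that $t_y^{-1}P$ is a retract of a finite sum of shifts of
$\Id_\cD$. Hence $P=t_y[n]$. If $\theta$ is also the identity, the intertwining
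isomorphism is a lift $e\in E(k)$ of $y$, and the equivalence is $t_e[n]$.

Now suppose that a standard autoequivalence is isomorphic to the identity. Comparing
the supports of $Mt_zN$ gives $h(z)-z\in\phi(\Ga)$ for all $z$, so $h$ is the identity.
Then $\cB\circ P\simeq\cB$ forces $P=t_y$ with $y\in\phi(\Ga)$. For $\ga\in\Ga$ the
functor $t_\ga$ is isomorphic to the identity, so we may assume that $y=0$. The
isomorphism of kernels is then given by a unit of $\cB_0$, that is, by a multiple of
some $x^\ga$. Hence $\theta$ is the identity and $e$ is the image of $\ga$. This shows
that the map to $\operatorname{Sp}(X(T))$ is well defined and has the stated kernel.
It is surjective by the proof of Theorem \ref{main-thm}.
\end{proof}

\end{document}
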